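\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathsf{G}_\kappa}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}

\title{Random-like Forcing for Inaccessibles:\\ Existence and Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

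\begin{abstract}
Shelah asked whether an inaccessible $\kappa$ carries a non-trivial forcing that is $<\kappa$-closed, $\kappa^+$-cc and $\kappa^\kappa$-bounding. Friedman and Laguzzi built one from a diamond principle implying $2^\kappa=\kappa^+$. We build one from a strictly weaker principle, which puts no bound on $2^\kappa$. We then show, relative to a weakly compact cardinal, that consistently there is no such forcing, even with strategic closure in place of closure. So Shelah's problem is independent of ZFC. For accessible $\kappa$, no forcing with the three properties adds a subset of $\kappa$.
\end{abstract}

\section{Introduction}

In \cite{Sh945} (see also \cite[Question 1.1]{Sh1004}) Shelah raised the following problem.

\begin{quote}
Let $\kappa$ be inaccessible. Is there a non-trivial forcing which, like random forcing at $\omega$, is $\kappa^+$-cc, $\kappa^\kappa$-bounding, and $<\kappa$-closed or at least $<\kappa$-strategically closed?
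\end{quote}

Shelah \cite{Sh1004} found such a forcing for weakly compact $\kappa$. Friedman and Laguzzi \cite{FL} found one, made of perfect trees, for every inaccessible $\kappa$ satisfying $\Diamond(S^{\kappa^+}_\kappa)$. Their hypothesis implies $2^\kappa=\kappa^+$, which excludes applications to cardinal characteristics \cite{BGS}. Cohen and Shelah \cite{CS} proposed a strategically closed example, using a diamond on $\kappa$ itself.

We first weaken the hypothesis of \cite{FL} to a guessing principle $\G$, stated in Definition~\ref{def:G}.

\begin{thmA}
Let $\kappa$ be inaccessible. If $\G$ holds, there is a forcing of perfect subtrees of $2^{<\kappa}$ which is $<\kappa$-closed, $\kappa^+$-cc and $\kappa^\kappa$-bounding. The principle $\G$ follows from $\Diamond(S^{\kappa^+}_\kappa)$, and it holds after adding $\kappa^+$ or more Cohen subsets of $\kappa$ to any model.
\end{thmA}

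One would like to remove the hypothesis altogether. Our main result is that this cannot be done.

\begin{thmB}
Let $\kappa$ be inaccessible and let $\lambda>\kappa$ be weakly compact.
\begin{enumerate}
\item If there is a $\kappa$-Souslin tree, then in some $<\kappa$-closed forcing extension $2^\kappa=\kappa^{++}$ and no atomless, $\kappa$-strategically closed, $\kappa^+$-cc forcing is $\kappa^\kappa$-bounding.
\item In any case there is a forcing extension with the same $V_\kappa$, in which $\kappa$ is inaccessible, $2^\kappa=\kappa^{++}$, and no atomless, $<\kappa$-strategically closed, $\kappa^+$-cc forcing is $\kappa^\kappa$-bounding.
\end{enumerate}
\end{thmB}

Thus both forms of Shelah's problem are independent of ZFC, provided a weakly compact cardinal is consistent. In $L$, every inaccessible that is not weakly compact carries a Souslin tree \cite{J72}. Since $<\kappa$-closed forcing preserves stationary subsets of $\kappa$, part 1 also gives counterexamples at Mahlo cardinals.

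Theorem B conflicts with the main claim of \cite{CS} in the case of a non-reflecting stationary set. Remark~\ref{rem:CS} gives a short direct argument, independent of the rest of this paper, that the forcing of \cite{CS} is not bounding in that case.

Friedman and Laguzzi also ask, following \cite[Question 3.1]{KLLS}, whether a tree forcing with the three properties can exist at a successor cardinal. A classical argument of Silver \cite{Si} shows that it cannot.

\begin{thmC}
If $\kappa$ is regular, uncountable and not inaccessible, then no $<\kappa$-strategically closed, $\kappa^+$-cc forcing that adds a subset of $\kappa$ is $\kappa^\kappa$-bounding.
\end{thmC}

The construction for Theorem A descends, like that of \cite{FL}, from Jensen's \cite{J70}, and $\G$ is modelled on the parametrized diamonds of \cite{MHD}. The plan for Theorem B is to force a large antichain by colouring an open graph on the conditions. It is suggested by Veli\v{c}kovi\'c's use of the open colouring axiom against ccc posets of perfect trees \cite{Ve}. The chain condition of our iteration is proved by an abstract version of the method of Laver and Shelah \cite{LS}. The step that makes this method applicable is Lemma~\ref{lem:key}, where the Souslin tree is used.

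Section~\ref{sec:pre} fixes notation and proves Theorem C. Section~\ref{sec:main} proves Theorem A. Section~\ref{sec:col} contains the iteration theorem, and Section~\ref{sec:ind} derives Theorem B from it. We end with some remarks and questions.

\section{Preliminaries}\label{sec:pre}

Throughout, $\kappa$ is regular and uncountable, and $q\le p$ means that $q$ is stronger than $p$.

\begin{itemize}
\item Except in the phrases ``Souslin tree'' and ``Aronszajn tree'', a \emph{tree} is a subset of $2^{<\kappa}$ closed under initial segments. We write $T(\gamma)=T\cap2^\gamma$, and call $T$ \emph{bounded} if some $T(\gamma)$ is empty. A \emph{branch} of $T$ is an element of $2^\kappa$ whose proper initial segments lie in $T$. For $t\in T$, the \emph{cone} $T_t$ consists of the nodes of $T$ comparable with $t$.

\item In the game of length $\alpha$ below a condition $p$, at move $\beta<\alpha$ player COM chooses $p_\beta$ below $p$ and all earlier moves, and then INC chooses $q_\beta\le p_\beta$. COM wins if she can always move. A forcing is \emph{$\alpha$-strategically closed} if COM has a winning strategy below every $p$. It is \emph{$<\kappa$-strategically closed} if this holds for each $\alpha<\kappa$; it then adds no sequences of ordinals of length $<\kappa$. Every $<\kappa$-closed forcing is $\kappa$-strategically closed.

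\item A forcing is \emph{$\kappa^\kappa$-bounding}, or just \emph{bounding}, if it forces that each element of $\kappa^\kappa$ is pointwise below one from the ground model.

\item Given a name $\dot x$ for an element of $2^\kappa$, the tree $I(p)$ consists of all $t$ such that some $q\le p$ forces $t\subseteq\dot x$. For $<\kappa$-strategically closed forcing it is unbounded.

\item $S^\mu_\kappa=\{\delta<\mu:\cf(\delta)=\kappa\}$. An ideal is \emph{$\lambda$-complete} if it is closed under unions of fewer than $\lambda$ sets.
\end{itemize}

The following is Silver's splitting argument.

\begin{lemma}\label{lem:silver}
Let $\Q$ be $<\kappa$-strategically closed and let $p\Vdash\dot x\in2^\kappa\setminus V$.
\begin{enumerate}
\item If $\kappa$ is not inaccessible, some level of $I(p)$ has size at least $\kappa$.
\item If $\Q$ is $\kappa$-strategically closed, $I(p)$ has $2^\kappa$ branches.
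\end{enumerate}
\end{lemma}

\begin{proof}
Fix a winning strategy for the game of length $\alpha\le\kappa$ below $p$. For $u\in2^{<\alpha}$ we define a move $p_u$ of COM and a node $t_u$ with $p_u\Vdash t_u\subseteq\dot x$, starting with $t_\emptyset=\emptyset$. As $\dot x$ is new, INC has two replies to $p_u$ that force incomparable extensions $t_{u^\frown0}$, $t_{u^\frown1}$ of $t_u$ into $\dot x$. Let $p_{u^\frown0}$, $p_{u^\frown1}$ be COM's answers. At limits, $t_u$ is the union of the earlier nodes and $p_u$ is given by the strategy. Taking $\alpha=\kappa$ proves 2.

For 1, let $\mu<\kappa$ be least with $2^\mu\ge\kappa$, and take $\alpha=\mu+1$. Since $2^{<\mu}<\kappa$, the lengths of the $t_u$ are bounded by some $\gamma<\kappa$. The nodes $t_u$, $u\in2^\mu$, are pairwise incomparable, and each extends to a node of $I(p)$ of length $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem C]
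Let $p\Vdash\dot x\in2^\kappa\setminus V$. By the $\kappa^+$-cc there are injections $e_\gamma:I(p)(\gamma)\to\kappa$ for $\gamma<\kappa$. Let $\dot f(\gamma)=e_\gamma(\dot x\rest\gamma)$. If some $q\le p$ forced $\dot f$ to be below a ground model function, all levels of $I(q)$ would have size $<\kappa$. This contradicts Lemma~\ref{lem:silver}.
\end{proof}

From now on $\kappa$ is inaccessible.

\section{The main construction}\label{sec:main}

\begin{definition}\label{def:G}
$\G$ says that there are surjections $c_\delta:\kappa\to\delta$, for $\delta\in S^{\kappa^+}_\kappa$, such that for every $F:(\kappa^+)^{<\kappa}\to\kappa^+$ there are stationarily many $\delta$ with
\[
c_\delta(i)=F(c_\delta\rest i)\quad\text{for unboundedly many }i<\kappa.
\]
\end{definition}

\begin{proposition}\label{prop:G}
$\Diamond(S^{\kappa^+}_\kappa)$ implies $\G$, and $\mathrm{Add}(\kappa,\mu)$ forces $\G$ for every $\mu\ge\kappa^+$.
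\end{proposition}

\begin{proof}
Diamond gives functions $F_\delta:\delta^{<\kappa}\to\delta$ such that each $F$ restricts to $F_\delta$ for stationarily many $\delta\in S^{\kappa^+}_\kappa$. Put $c_\delta(i)=F_\delta(c_\delta\rest i)$ for even $i$, and use the odd $i$ to list $\delta$.

For the second statement, let the $\delta$-th Cohen coordinate add $c_\delta:\kappa\to\delta$ by initial segments. Fix a name $\dot F$. By the $\kappa^+$-cc, each $\dot F(c)$ has at most $\kappa$ possible values and depends on at most $\kappa$ coordinates. So for all $\delta\in S^{\kappa^+}_\kappa$ in some club, $F\rest\delta^{<\kappa}$ maps into $\delta$ and belongs to the extension by the coordinates other than $\delta$. By density, $c_\delta$ is as required for all these $\delta$.
\end{proof}

Let $\mathbb S$ consist of the non-empty trees $T$ that have no terminal nodes, are closed under unions of chains of length $<\kappa$, and admit a club $C_T\subseteq\kappa$ such that $t\in T$ splits iff $|t|\in C_T$. The \emph{stem} of $T$ is its shortest splitting node. The family $\mathbb S$, ordered by inclusion, is closed under cones and under intersections of descending sequences of length $<\kappa$. Say that $T$ is \emph{covered} by a family $\mathcal D$ of trees if, for some $\gamma<\kappa$, each $T_t$ with $t\in T(\gamma)$ is contained in a member of $\mathcal D$. This property passes to subtrees.

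Assume $\G$, and let $E=\{\delta\in S^{\kappa^+}_\kappa:\kappa\cdot\delta=\delta\}$. By recursion on $\delta<\kappa^+$ we define sets $L_\delta\subseteq\mathbb S$ of size at most $\kappa$, and $\F_\delta\subseteq\mathbb S$ of size $\kappa$. Writing $\F_{<\delta}=\bigcup_{\beta<\delta}\F_\beta$, we maintain:
\begin{itemize}
\item[(P1)] $\F_\delta$ is the closure of $\F_{<\delta}\cup L_\delta$ under cones and intersections of descending sequences of length $<\kappa$;
\item[(P2)] if $\delta\in E$, every member of $\F_{<\delta}$ contains a member of $L_\delta$;
\item[(P3)] if $\beta<\delta$ are in $E$, every member of $L_\delta$ is covered by $L_\beta$.
\end{itemize}
We put $L_0=\{2^{<\kappa}\}$, and $L_\delta=\emptyset$ for all other $\delta\notin E$. These requirements imply:
\begin{itemize}
\item[(P4)] if $\beta\in E$ and $\beta\le\delta$, every $T\in\F_\delta$ has a subtree in $\F_\delta$ that is contained in a member of $L_\beta$.
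\end{itemize}
Indeed, as $\cf(\beta)=\kappa$, the trees that lie in $\F_{<\beta}$ or are covered by $L_\beta$ form a family closed under the operations in (P1). This family contains $L_{\delta'}$ for all $\delta'\le\delta$, hence it contains $T$. Now use (P2) in the first case, and a cone of $T$ in the second.

Once $\F_\delta$ is defined, list as $\langle(T^\alpha,\varphi^\alpha):\kappa\cdot\delta\le\alpha<\kappa\cdot\delta+\kappa\rangle$ all pairs $(T,\varphi)$ where $T\in\F_\delta$ and $\varphi$ is a partial function from $\F_\delta$ to $\F_\delta$ of size $<\kappa$ with $\varphi(Z)\subseteq Z$. For $\delta\in E$ we then have $\F_{<\delta}=\{T^\alpha:\alpha<\delta\}$, and $\varphi^\alpha$ takes values in $\F_{<\delta}$ for $\alpha<\delta$.

It remains to define $L_\delta$ for $\delta\in E$. Write $c=c_\delta$. For each $k<\kappa$ we run a fusion. At time $i\in(k,\kappa)$ it consists of trees $Z^k_u\in\F_{<\delta}$, indexed by the functions $u:(k,i)\to2$, whose stems are distinct and have a common length $\gamma^k_i$.
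\begin{enumerate}
\item At time $k+1$, let $Z^k_\emptyset=T^{c(k)}$.

\item From $i$ to $i+1$. For each $u$ and $\varepsilon<2$, let $Z$ be the cone of $Z^k_u$ above its stem followed by $\varepsilon$. We call these trees, for all $k<i$, the \emph{halves at time $i$}.
\begin{enumerate}
\item Let $Z'=\varphi^{c(i)}(Z)$ if this is defined, and $Z'=Z$ otherwise.
\item Let $Z''=T^\alpha$ for the least $\alpha$ such that $T^\alpha\subseteq Z'$ and $T^\alpha$ is contained in a member of $L_\beta$ for every $\beta\in E\cap c[i]$. By (P4) and the closure of $\F_{<\delta}$, we have $\alpha<\delta$.
\item Let $\gamma^k_{i+1}$ be the least ordinal common to the clubs $C_{Z''}$ arising at this step of the $k$-th fusion. Let $Z^k_{u^\frown\varepsilon}$ be the cone of $Z''$ above its leftmost node of that length.
\end{enumerate}

\item At a limit $i$, let $Z^k_u=\bigcap_{k<j<i}Z^k_{u\rest j}$. The ordinal $\gamma^k_i=\sup_{k<j<i}\gamma^k_j$ lies in the clubs of all these trees, so it is the length of the new stem.
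\end{enumerate}
Let $Q^k$ be the set of initial segments of the stems of the $Z^k_u$. Then $Q^k\in\mathbb S$, with club $\{\gamma^k_i:k<i<\kappa\}$, and the cone of $Q^k$ above the stem of $Z^k_u$ is contained in $Z^k_u$. Put $L_\delta=\{Q^k:k<\kappa\}$. Since $c$ is onto $\delta$, step 1 gives (P2) and step 2(b) gives (P3).

Finally, let $\F=\bigcup_{\delta<\kappa^+}\F_\delta$. The next proposition completes the proof of Theorem A.

\begin{proposition}
The forcing $\F$ adds a subset of $\kappa$, and it is $<\kappa$-closed, $\kappa^+$-cc and bounding.
\end{proposition}

\begin{proof}
By (P1), $\F$ is $<\kappa$-closed and the stems of the trees in the generic filter unite to a new element of $2^\kappa$. The other two properties follow from this statement:
\begin{itemize}
\item[$(*)$] If $D_j$, $j<\kappa$, are dense open in $\F$, there are unboundedly many $\delta\in E$ such that each member of $L_\delta$ is covered by $D_j\cap\F_{<\delta}$ for every $j$.
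\end{itemize}
To prove $(*)$, note that there are fewer than $\kappa$ halves at time $i$, and that they depend only on $c_\delta\rest i$, not otherwise on $\delta$. So we can define $F(c_\delta\rest i)$ to be an $\alpha$ such that $\varphi^\alpha$ maps each of these halves into $\bigcap_{j<i}D_j$. If $c_\delta(i)=F(c_\delta\rest i)$ and $j,k<i$, all trees of the $k$-th fusion at time $i+1$ lie in $D_j\cap\F_{<\delta}$. Now apply $\G$.

Let $A$ be a maximal antichain, and apply $(*)$ to the set $D$ of conditions below a member of $A$. At most $\kappa$ members of $A$ contain a tree from $D\cap\F_{<\delta}$. By (P4), every condition has an extension inside a member of $L_\delta$, and so it is compatible with one of these members of $A$. Hence $|A|\le\kappa$.

Let $\dot f$ name an element of $\kappa^\kappa$, and let $T\in\F$. Apply $(*)$ to the sets $D_j$ of conditions deciding $\dot f(j)$, choosing $\delta$ with $T\in\F_{<\delta}$. By (P2), $T$ contains some $Q\in L_\delta$. For each $j$, the cones of $Q$ at some level all decide $\dot f(j)$. They form a maximal antichain below $Q$ of size $<\kappa$. So $Q$ forces a ground model bound on $\dot f$.
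\end{proof}

\section{Colourings and chain conditions}\label{sec:col}

Fix a weakly compact $\lambda>\kappa$. We use its filter property \cite{KT}: every $\lambda$-complete field of at most $\lambda$ subsets of $\lambda$, containing the singletons, has a non-principal $\lambda$-complete ultrafilter.

\begin{definition}\label{def:tame}
A graph $\Gamma$ on $\lambda$ is \emph{tame} if there is a family $\mathcal B$ of at most $\lambda$ subsets of $\lambda$ with the following property. Whenever $J_0,J_1$ are proper $\lambda$-complete ideals on $\lambda$ containing all singletons, there are $X_0\in\mathcal B\setminus J_0$ and $X_1\in\mathcal B\setminus J_1$ with no edge from $X_0$ to $X_1$.
\end{definition}

We consider iterations $\langle\PP_\eta,\dot\Gamma_\xi\rangle$ of length at most $\lambda^+$, where $\dot\Gamma_\xi$ is a $\PP_\xi$-name for a graph on $\lambda$. A condition in $\PP_\eta$ is a function $p=c\cup f$, the two domains being regarded as disjoint, such that:
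\begin{itemize}
\item $c\in\mathrm{Col}(\kappa,{<}\lambda)$, and $f$ is a partial function from $\eta\times\lambda$ to $\kappa$ of size $<\kappa$;
\item for $\xi<\eta$, the function $p\rest\xi=c\cup f\rest(\xi\times\lambda)$ is in $\PP_\xi$, and it forces $a,b$ to be non-adjacent in $\dot\Gamma_\xi$ whenever $f(\xi,a)=f(\xi,b)$.
\end{itemize}
The order is reverse inclusion.

The union of a descending sequence of length $<\kappa$ is a condition. If $p\in\PP_\eta$ and $p'\le p\rest\xi$ in $\PP_\xi$, then $p'\cup p\in\PP_\eta$. Hence $\PP_\xi$ is a complete suborder of $\PP_\eta$, and the quotient $\PP_\eta/G_\xi=\{p:p\rest\xi\in G_\xi\}$ is $<\kappa$-closed in $V[G_\xi]$. An uncoloured vertex can always be given any unused colour. So stage $\xi$ adds a proper colouring of $\Gamma_\xi$ with $\kappa$ colours, and its restriction to $\kappa$ is new. Note that $|\PP_\eta|=\lambda$ for $\eta<\lambda^+$, and that each argument of a condition has fewer than $\lambda$ possible values.

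\begin{proposition}\label{prop:cc}
If every $\dot\Gamma_\xi$ is forced to be tame, then every $\PP_\eta$ is $\lambda$-cc.
\end{proposition}

\begin{proof}
Any $\lambda$ conditions of $\PP_{\lambda^+}$ lie in an earlier stage. So let $\eta<\lambda^+$, and assume inductively that $\PP_\xi$ is $\lambda$-cc for all $\xi<\eta$. Let $\bar w=\langle w_\alpha:\alpha<\lambda\rangle$ be conditions in $\PP_\eta$. For $\xi<\eta$, let $\langle\dot X^\xi_k:k<\lambda\rangle$ name an enumeration of a family witnessing that $\dot\Gamma_\xi$ is tame. Take $M\prec H(\chi)$ of size $\lambda$, for a large $\chi$, that contains all these objects, includes $\lambda$, and is closed under sequences of length $<\lambda$. Then $\eta$ and $\PP_\eta$ are subsets of $M$. Let $U$ be a non-principal $\lambda$-complete ultrafilter on $\mathcal P(\lambda)\cap M$.

``For almost all $\alpha$'' means for all $\alpha$ in some member of $U$. ``For almost all $(\alpha,\beta)$'' means for almost all $\alpha$, for almost all $\beta$. Both quantifiers commute with conjunctions of fewer than $\lambda$ statements. A barred letter denotes a sequence of length $\lambda$ that belongs to $M$. Such a sequence is \emph{wandering} if it is not almost constant. By completeness,
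\begin{equation}\label{eq:wander}
\text{if $\bar z$ or $\bar z'$ is wandering, then $z_\alpha\ne z'_\beta$ for almost all $(\alpha,\beta)$.}
\end{equation}

Sequences of conditions are ordered pointwise. A \emph{thread} of such a sequence $\bar p$ is a $\bar z$ with $z_\alpha\in\dom(p_\alpha)$ for almost all $\alpha$. Up to almost equality there are fewer than $\kappa$ threads, and their values exhaust $\dom(p_\alpha)$ for almost all $\alpha$. If a thread is almost constant with value $z$, then $p_\alpha(z)$ is almost constant too. These constant arguments and values form a function $\rt(\bar p)$, the \emph{root} of $\bar p$, which is contained in almost all $p_\alpha$.

A \emph{conflict at $\xi$} of a pair $(\bar p,\bar q)$ is a pair $(\bar a,\bar b)$ of wandering sequences such that $\langle(\xi,a_\alpha):\alpha<\lambda\rangle$ is a thread of $\bar p$ and $\langle(\xi,b_\alpha):\alpha<\lambda\rangle$ is a thread of $\bar q$. It is \emph{settled} if, for almost all $(\alpha,\beta)$, every common extension of $p_\alpha\rest\xi$ and $q_\beta\rest\xi$ forces $a_\alpha,b_\beta$ to be non-adjacent in $\dot\Gamma_\xi$. A settled conflict stays settled in every extension of the pair. The pair is \emph{good} if its roots are equal and all its conflicts are settled.

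Given a descending chain of fewer than $\kappa$ sequences of conditions, the pointwise union is in $M$. By completeness, each of its threads is a thread of some member of the chain, and its root is the union of the roots. In particular, the union of a descending chain of fewer than $\kappa$ good pairs is good.

\claim{1} \emph{If $(\bar p,\bar q)$ is good, $p_\alpha\cup q_\beta$ is a condition for almost all $(\alpha,\beta)$.}

Apply \eqref{eq:wander} to the threads and to their first coordinates. We get the following for almost all $(\alpha,\beta)$. The domains of $p_\alpha$ and $q_\beta$ meet only in the domain of the root, so $p_\alpha\cup q_\beta$ is a function. If $(\xi,a)\in\dom(p_\alpha)$ and $(\xi,b)\in\dom(q_\beta)$ are both outside the root, then $(a,b)=(a_\alpha,b_\beta)$ for a conflict $(\bar a,\bar b)$ at $\xi$. Since all conflicts are settled, induction on $\xi$ shows that $(p_\alpha\cup q_\beta)\rest\xi$ is a condition.

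\medskip
In Claims 2--4 we fix $\xi<\eta$, and all conditions are in $\PP_\xi$. In $V[G_\xi]$, call a subset of $\lambda$ \emph{null} if it is disjoint from a member of $U$. By the $\lambda$-cc, any fewer than $\lambda$ members of $U$ chosen in $V[G_\xi]$ lie in a ground model subfamily of $U$ of size $<\lambda$. So the null sets form a $\lambda$-complete ideal. Say that $s$ \emph{supports} $\bar p$ if $s$ forces that $\{\alpha:p_\alpha\in\dot G_\xi\}$ is not null.

\claim{2} \emph{For almost all $\alpha$, $p_\alpha$ supports $\bar p$.}

Consider the conditions $e$ that force $\{\alpha:p_\alpha\in\dot G_\xi\}$ to be disjoint from some specific $A_e\in U$. Let $K$ be a maximal antichain among them. Then $|K|<\lambda$. If $\alpha\in\bigcap_{e\in K}A_e$, then $p_\alpha$ is incompatible with every $e\in K$. By maximality, $p_\alpha$ supports $\bar p$.

\claim{3} \emph{Suppose that $\dot A\in M$ and that $s$ forces $\{\alpha\in\dot A:p_\alpha\in\dot G_\xi\}$ to be non-null. Then there are $\bar p'\le\bar p$ and $s'$ supporting $\bar p'$ such that $s\subseteq\rt(\bar p')\subseteq s'$ and $p'_\alpha\Vdash\alpha\in\dot A$ for almost all $\alpha$.}

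Consider the set of $\alpha$ such that some common extension of $s$ and $p_\alpha$ forces $\alpha\in\dot A$. It is in $M$ and meets every member of $U$, so it is in $U$. Working in $M$, let $p'_\alpha$ be such an extension for these $\alpha$, and let $p'_\alpha=p_\alpha$ otherwise. By Claim 2, $s'=p'_\alpha$ works for almost every $\alpha$.

\claim{4} \emph{If some $s$ supports both $\bar p$ and $\bar q$, then $(\bar p,\bar q)$ has an extension with equal roots.}

Apply Claim 3, with $\dot A=\check\lambda$, alternately to the two sides. Starting from $s_0=s$, we get descending chains $\bar p^n$, $\bar q^n$ and conditions $s_n$ such that $s_{2n}$ supports $\bar p^n$ and $\bar q^n$, and
\[
s_{2n}\subseteq\rt(\bar p^{n+1})\subseteq s_{2n+1}\subseteq\rt(\bar q^{n+1})\subseteq s_{2n+2}.
\]
The unions of the two chains both have root $\bigcup_n s_n$.

\claim{5} \emph{For $\zeta\le\eta$, every pair of sequences in $\PP_\zeta$ with equal roots extends to a good pair in $\PP_\zeta$.}

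We use induction on $\zeta$. For $\zeta=0$ there are no conflicts.

Let $\zeta$ be a limit. List increasingly as $\langle\xi_i:i<\theta\rangle$, where $\theta<\kappa$, the coordinates at which the given pair has a conflict. At step $i$, apply the induction hypothesis to the restriction of the current pair to $\xi_i+1$, leaving the higher coordinates unchanged. Take unions at limit steps and at the end. The roots stay equal. Any conflict of the final pair is, for some $i$, a conflict at a coordinate $\le\xi_i$ of the pair obtained in step $i$. So it is settled.

Let $\zeta=\xi+1$. We leave coordinate $\xi$ unchanged, so there is a fixed list of fewer than $\kappa$ conflicts at $\xi$. First make the restriction to $\xi$ good, by the induction hypothesis. Then go through the list, taking unions at limit steps and at the end. It suffices to extend a good pair $(\bar p,\bar q)$ in $\PP_\xi$ to a good pair in $\PP_\xi$ that settles a given conflict $(\bar a,\bar b)$ from the list.

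By Claims 1 and 2, some $s=p_\alpha\cup q_\beta$ supports both $\bar p$ and $\bar q$. In $V[G_\xi]$ define
\[
J_0=\{X\subseteq\lambda:\{\alpha:p_\alpha\in G_\xi,\ a_\alpha\in X\}\text{ is null}\},
\]
and define $J_1$ likewise from $\bar q$ and $\bar b$. Then $s$ forces that $J_0,J_1$ are proper $\lambda$-complete ideals. They contain the singletons because $\bar a,\bar b$ are wandering. After extending $s$, we have $k,l$ such that $s$ forces $\dot X^\xi_k\notin J_0$, $\dot X^\xi_l\notin J_1$, and that no edge joins these two sets. Apply Claim 3 to $s$ and $\bar p$, getting $\bar p',s'$, and then to $s'$ and $\bar q$, getting $\bar q',s''$, so that for almost all $\alpha$
\[
p'_\alpha\le s,\qquad p'_\alpha\Vdash a_\alpha\in\dot X^\xi_k,\qquad q'_\alpha\Vdash b_\alpha\in\dot X^\xi_l.
\]
This settles the conflict. As $s''$ supports both $\bar p'$ and $\bar q'$, Claim 4 and the induction hypothesis extend $(\bar p',\bar q')$ to a good pair. This proves Claim 5.

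\medskip
Now apply Claim 5 to $(\bar w,\bar w)$. By Claim 1, there are $\alpha\ne\beta$ such that $w_\alpha$ and $w_\beta$ are compatible.
\end{proof}

\section{Independence}\label{sec:ind}

\begin{definition}
A tree is \emph{thin} if it has fewer than $2^\kappa$ branches. A tree $Y$ \emph{escapes} an inner model $W$ if $Y\cap T$ is bounded whenever $T\in W$ is thin in $W$.
\end{definition}

By Lemma~\ref{lem:silver}, a $\kappa$-strategically closed forcing adds no branch to a thin tree. We shall arrange that bounding forcings have conditions $p$ for which $I(p)$ escapes a given intermediate model. The next lemma will allow us to make many of these trees pairwise disjoint from some level on.

\begin{lemma}\label{lem:key}
Suppose there is a $\kappa$-Souslin tree. Let $\mathbb R$ be $<\kappa$-closed, and let $r\in\mathbb R$ force that $\dot Y$ is a tree escaping $V$. Then there is a tree $T$ without branches such that, for every $\gamma<\kappa$, some $r'\le r$ forces $\dot Y(\gamma)=v$ for some $v\subseteq T$.
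\end{lemma}

\begin{proof}
Every unbounded tree has an unbounded thin subtree: either it has no branch, or we take the initial segments of one branch. So for each $r'\le r$ the tree $\{t:r'\Vdash t\in\dot Y\}$ is bounded. Fix $\beta(r')<\kappa$ such that, for every $t\in2^{\beta(r')}$, some extension of $r'$ forces $t\notin\dot Y$.

Let $\mathcal S$ be a $\kappa$-Souslin tree with levels $\mathcal S_\gamma$, in which every node has extensions on all higher levels. For $s\in\mathcal S$ and $\mu<\kappa$, the node $s$ has at least $\mu$ extensions on every sufficiently high level. This follows from Kurepa's lemma that a tree of height $\kappa$ with all levels of size $<\mu$ has a cofinal branch \cite[Proposition 7.9]{Ka}.

We choose a continuous increasing sequence $\langle\gamma_i:i<\kappa\rangle$ and conditions $r_s\le r$, for $s\in\bigcup_i\mathcal S_{\gamma_i}$, such that:
\begin{enumerate}
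\item $r_{s'}\le r_s$ whenever $s'$ extends $s$;
\item if $s\in\mathcal S_{\gamma_i}$, then $r_s$ decides $\dot Y(i)$;
\item if $s\in\mathcal S_{\gamma_i}$ and $t\in2^{\beta(r_s)}$, then $r_{s'}\Vdash t\notin\dot Y$ for some $s'\in\mathcal S_{\gamma_{i+1}}$ above $s$.
\end{enumerate}
At limits we use the closure of $\mathbb R$. At successors we take $\gamma_{i+1}$ so high that, for each $s\in\mathcal S_{\gamma_i}$, the extensions of $s$ on that level can be mapped onto $2^{\beta(r_s)}$. This is possible as $\kappa$ is inaccessible.

Let $T$ consist of all $t$ such that $r_s\Vdash t\in\dot Y$ for some $i\ge|t|$ and some $s\in\mathcal S_{\gamma_i}$. By 2, it only remains to show that no $y\in2^\kappa$ is a branch of $T$. By 3, the nodes $s$ such that $r_s$ forces some initial segment of $y$ out of $\dot Y$ are dense in $\mathcal S$. A maximal antichain of such nodes has size $<\kappa$, so it lies below some level $\gamma_i$. Choose $\beta>i$ above the lengths of the corresponding initial segments of $y$. By 1, $r_s\Vdash y\rest\beta\notin\dot Y$ for all $j\ge i$ and $s\in\mathcal S_{\gamma_j}$. Hence $y\rest\beta\notin T$.
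\end{proof}

\paragraph{The iteration.}
Assume the hypotheses of Theorem B(1). A $<\kappa$-closed forcing keeps our Souslin tree Souslin: otherwise a descending $\kappa$-sequence of conditions would decide an antichain or a branch of size $\kappa$ in the ground model.

By first forcing with $\mathrm{Add}(\lambda^+,1)$, which adds no subsets of $\lambda$, we may assume $\Diamond(S^{\lambda^+}_\lambda)$, and so $2^\lambda=\lambda^+$. Write $H(\lambda^+)$ as a continuous increasing union of sets $H_\xi$ of size $\lambda$. Fix $\langle D_\xi:\xi\in S^{\lambda^+}_\lambda\rangle$ such that every $D\subseteq H(\lambda^+)$ satisfies $D\cap H_\xi=D_\xi$ for stationarily many $\xi\in S^{\lambda^+}_\lambda$.

We define an iteration of length $\lambda^+$ as in Section~\ref{sec:col}, checking as we go that each graph is tame. At stage $\xi<\lambda^+$, Proposition~\ref{prop:cc} then shows that $\PP_\xi$ is $\lambda$-cc. So $V[G_\xi]$ satisfies $\lambda=\kappa^+=2^\kappa$, and there ``thin'' means having at most $\kappa$ branches. Since thin trees get no new branches, a tree escaping $V[G_\xi]$ also escapes all earlier models. We define $\Gamma_\xi$ in $V[G_\xi]$ as follows.

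\begin{enumerate}
\item Case $\xi$ successor. Identify $\kappa$ with $\kappa\times2^{<\kappa}$, and $\lambda\setminus\kappa$ with the set of thin trees. Join $(k,t)$ to $T$ iff $t\in T$. There are no other edges.

\item Case $\cf(\xi)=\omega$. By bookkeeping, we list at these stages all names for binary relations on $\lambda$, each one cofinally often. If the relation listed at $\xi$ is a $\lambda$-Aronszajn tree in $V[G_\xi]$, join two nodes iff they are comparable.

\item Case $\cf(\xi)=\lambda$. Suppose that $D_\xi$ is a $\PP_\xi$-name whose value is a family of trees containing, for each $\eta<\xi$, a tree that escapes $V[G_\eta]$. Choose $\langle\eta_a:a<\lambda\rangle$ increasing and cofinal in $\xi$, and members $Y_a$ of this family with $Y_a$ escaping $V[G_{\eta_a}]$. Join distinct $a,b$ iff $Y_a\cap Y_b$ is unbounded.

\item In all remaining situations, $\Gamma_\xi$ has no edges.
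\end{enumerate}

\begin{proposition}
$\Gamma_\xi$ is tame in $V[G_\xi]$.
\end{proposition}

\begin{proof}
In cases 1 and 4 take $\mathcal B=\{\lambda\setminus\kappa\}$. For the other two cases, let $J_0,J_1$ be as in Definition~\ref{def:tame}.

In case 2, let $\mathcal B$ consist of the sets $X_s$ of nodes above a given node $s$. For $\ell<2$, completeness gives on each level a node $s$ with $X_s\notin J_\ell$. If on each level there were only one node that is of this kind for $J_0$ or for $J_1$, these nodes would form a cofinal branch. So some level has distinct $s_0,s_1$ with $X_{s_\ell}\notin J_\ell$. No edge joins $X_{s_0}$ to $X_{s_1}$.

In case 3, let $\mathcal B$ consist of the $\kappa$ many sets $X_{\gamma,v}=\{a:Y_a(\gamma)=v\}$, for $\gamma<\kappa$ and $v\subseteq2^\gamma$. Put $Z_\ell=\{(\gamma,v):X_{\gamma,v}\notin J_\ell\}$. Say that a tree $Y$ \emph{fits} $Z_\ell$ if $(\gamma,Y(\gamma))\in Z_\ell$ for all $\gamma$. The set of $a$ such that $Y_a$ does not fit $Z_\ell$ belongs to $J_\ell$. So $Y_a$ fits $Z_\ell$ for unboundedly many $a$.

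Since $Z_1\subseteq V_\kappa$, $\cf(\xi)=\lambda$ and $\PP_\xi$ is $\lambda$-cc, $Z_1$ belongs to $W=V[G_\eta]$ for some $\eta<\xi$. Take $b$ such that $\eta_b\ge\eta$ and $Y_b$ fits $Z_1$. Over $W$, some condition of the $<\kappa$-closed forcing $\PP_\xi/G_\eta$ forces that a name for $Y_b$ escapes $W$ and fits $Z_1$. Apply Lemma~\ref{lem:key} in $W$. We get a tree $T\in W$ without branches such that for every $\gamma$ there is $v\subseteq T$ with $(\gamma,v)\in Z_1$.

Now take $a$ such that $\eta_a\ge\eta$ and $Y_a$ fits $Z_0$. As $Y_a$ escapes $W$, some level $u=Y_a(\gamma)$ is disjoint from $T$. Take $v\subseteq T$ with $(\gamma,v)\in Z_1$. Then $X_{\gamma,u}\notin J_0$ and $X_{\gamma,v}\notin J_1$. No edge joins these sets, because $u\cap v=\emptyset$.
\end{proof}

Let $G$ be generic for $\PP_{\lambda^+}$. In $V[G]$ we have $\lambda=\kappa^+$ and $2^\kappa=\lambda^+$. A $\lambda$-Aronszajn tree of $V[G]$ is Aronszajn in every intermediate model containing it, so by case 2 it is a union of $\kappa$ antichains. In particular there is no $\kappa^+$-Souslin tree.

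\begin{lemma}\label{lem:cover}
Let $\xi<\lambda^+$ be a successor. In $V[G]$ there are thin trees $R_i$, $i<\kappa$, such that every thin tree of $V[G_\xi]$ is contained in one of them.
\end{lemma}

\begin{proof}
Let $W=V[G_\xi]$, and let $R_i$ be the union of the trees that get colour $i$ at stage $\xi$. It suffices to show that all branches of $R_i$ in $V[G]$ lie in $W$, since then there are at most $\lambda<2^\kappa$ of them.

Work in $W$, and suppose that $p_0\in\PP_{\lambda^+}/G_\xi$ forces $\dot y$ to be a branch of $\dot R_i$ outside $W$. Given $p_n$, let $T^n$ be the union of the trees to which $p_n$ gives colour $i$ at stage $\xi$. As a union of fewer than $\kappa$ thin trees, $T^n$ is thin, so it gets no new branch. Hence some $p_{n+1}\le p_n$ forces $t_n\subseteq\dot y$ for some $t_n\notin T^n$.

Let $p=\bigcup_np_n$ and $t=\bigcup_nt_n$. No tree to which $p$ gives colour $i$ at stage $\xi$ contains $t$. Choose $k$ such that $p$ does not colour the vertex $(k,t)$. After extending $p\rest\xi$ within $G_\xi$, we can give this vertex colour $i$. The resulting condition forces both $t\subseteq\dot y$ and $t\notin\dot R_i$, a contradiction.
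\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Suppose that in $V[G]$ the forcing $\Q$ is atomless, $\kappa$-strategically closed, $\kappa^+$-cc and bounding.

First, $\Q$ adds a subset of $\kappa$. Otherwise, by the chain condition, it would add no $\kappa$-sequences of ordinals, and any $\kappa$ maximal antichains of its completion would have a common refinement. We could then build $\kappa^+$ maximal antichains, each refining the earlier ones and splitting all their elements. They would form a $\kappa^+$-Souslin tree.

Passing below a condition, assume $\Vdash_\Q\dot x\in2^\kappa\setminus V[G]$, and put $\mathcal Y=\{I(p):p\in\Q\}$. We claim that for every $\eta<\lambda^+$ some member of $\mathcal Y$ escapes $V[G_\eta]$. Let $R_i$, $i<\kappa$, be given by Lemma~\ref{lem:cover} for $\eta+1$. It is forced that $\dot x$ is not a branch of any $R_i$. As $\Q$ is bounding, there are $p\in\Q$ and $g\in\kappa^\kappa$ such that $p\Vdash\dot x\rest g(i)\notin R_i$ for all $i$. Then each $I(p)\cap R_i$ is bounded, and the claim follows.

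In $V$, fix a name $\dot{\mathcal Y}$ for $\mathcal Y$. Let $D$ be the set of pairs $(\dot Y,w)$ such that $\dot Y$ is a nice name for a subset of $2^{<\kappa}$ and $w\Vdash\dot Y\in\dot{\mathcal Y}$. Then $D\subseteq H(\lambda^+)$, and $D\cap H_\xi$ is a $\PP_\xi$-name for club many $\xi$. In $V[G]$, let $h(\eta)$ be the least $\zeta$ such that $D\cap H_\zeta$ contains a pair $(\dot Y,w)$ with $w\in G$ and $\dot Y^G$ escaping $V[G_\eta]$. By the $\lambda$-cc, $h$ is bounded by a function in $V$. So there is $\xi\in S^{\lambda^+}_\lambda$, closed under $h$, such that $D_\xi=D\cap H_\xi$ is a $\PP_\xi$-name.

Case 3 applied at this $\xi$, with trees $Y_a=I(p_a)$ from $\mathcal Y$. The generic colouring of $\Gamma_\xi$ has a colour class of size $\kappa^+$. For distinct $a,b$ in this class, $I(p_a)\cap I(p_b)$ is bounded, so $p_a$ and $p_b$ are incompatible. This contradicts the $\kappa^+$-cc.
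\end{proof}

\paragraph{Weak strategic closure.}
For part 2 we make the two notions of strategic closure coincide. The device is a variant of the directive trees of Ishiu and Yoshinobu \cite{IY}.

A \emph{forest} on an ordinal $\theta\le\kappa$ is a partial order $\prec$ on $\theta$, contained in the usual order, together with a function $h$, such that:
\begin{itemize}
\item the set $\pr(\delta)$ of $\prec$-predecessors of $\delta$ is a chain, closed in $\delta$, and cofinal in $\delta$ if $\delta$ is a limit;
\item $h$ assigns to each minimal element $\rho$ an ordinal $h(\rho)<\kappa$, and $\pr(\delta)$ has order type $<h(\rho)$ whenever $\rho\preceq\delta$.
\end{itemize}

\begin{lemma}\label{lem:forest}
Some $<\kappa$-strategically closed forcing of size $\kappa$ adds a forest on $\kappa$. If there is a forest on $\kappa$, every $<\kappa$-strategically closed forcing is $\kappa$-strategically closed.
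\end{lemma}

\begin{proof}
Force with forests on successor ordinals below $\kappa$, ordered by end-extension. In the game of length $\alpha<\kappa$, COM first adds a new top point $\rho$, which she makes minimal, with $h(\rho)=\alpha$. At each later move she adds a new top point whose predecessors are her earlier top points. At a limit move this new point is their supremum, so the result is a forest. This strategy wins, and it also shows that the generic forest has domain $\kappa$.

For the second statement we describe a strategy for the game of length $\kappa$. A minimal element $\rho$ is $0$ or a successor. At move $\rho$, COM fixes a winning strategy $\sigma_\rho$ for the game of length $h(\rho)$ below the last condition played, or below the initial condition if $\rho=0$.

At a move $\delta\succeq\rho$, let $\langle\delta_i:i\le\tau\rangle$ enumerate $\pr(\delta)\cup\{\delta\}$. Each $\delta_{i+1}$ is a successor ordinal. COM plays the answer of $\sigma_\rho$ to the position whose $i$-th round, for $i<\tau$, is $(p_{\delta_i},q_{\delta_{i+1}-1})$. By induction this position follows $\sigma_\rho$, and $\tau<h(\rho)$, so the answer exists. If $\delta$ is a successor, then $\tau$ is $0$ or a successor, and the answer is below $q_{\delta-1}$. If $\delta$ is a limit, then $\pr(\delta)$ is cofinal in $\delta$. In both cases the answer is below all earlier moves.
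\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Add a forest on $\kappa$. Then add a $\kappa$-Souslin tree by a forcing of size $\kappa$ that adds no sequences of length $<\kappa$, as in \cite[\S3]{Ku}. Both steps preserve $V_\kappa$, the inaccessibility of $\kappa$ and the weak compactness of $\lambda$. Now apply part 1. The forest is still a forest in the final model, so Lemma~\ref{lem:forest} gives the conclusion.
\end{proof}

\section{Concluding remarks and open questions}

By Theorem A, adding $\kappa^+$ Cohen subsets of $\kappa$ to a model from Theorem B restores a forcing with the three properties. So both answers to Shelah's problem occur at the same $\kappa$, with the same cardinals and with $2^\kappa=\kappa^{++}$.

\begin{remark}\label{rem:CS}
The hypothesis of \cite{CS} is $\Diamond(S_*)$ for a stationary set $S_*\subseteq\kappa$ of strong limit cardinals that reflects only at inaccessibles. In the proof of Theorem B(2) one may also force a non-reflecting such set, with its diamond, and both survive the iteration. So this hypothesis cannot suffice. Here is a direct reason why the poset of \cite{CS} fails when $S_*$ does not reflect.

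Its conditions are trees $p_{\eta,S}$, where $\eta$ is a node and $S\subseteq S_*$ is nowhere stationary. The tree $p_{\eta,S}$ has trunk $\eta$. It is obtained from the full cone above $\eta$ by deleting, at each level $\delta\in S$ above $\eta$, a set $N_\delta$ fixed in advance. Let $x$ be the generic branch, and let $f(\alpha)$ be the least $\delta\in S_*$ above $\alpha$ with $x\rest\delta\in N_\delta$, if there is one.

For every $\beta<\kappa$ the set $S'=S\cup(S_*\cap\beta)$ is again nowhere stationary. The condition $p_{\eta,S'}$ extends $p_{\eta,S}$ and forces that $f(|\eta|)$ is undefined or at least $\beta$. So no condition forces $f$ to be total and bounded by a ground model function.

Suppose instead that $p=p_{\eta,S}$ forces $f(\alpha)$ to be undefined, where without loss $\alpha\le|\eta|$. Then $p$ meets no $N_\delta$ above $\eta$, so its only extensions are its cones. The cones whose trunks have length in a fixed club disjoint from $S$ form a dense, atomless, $<\kappa$-closed set of size $\kappa$. Below $p$ the forcing is therefore $\kappa$-Cohen forcing. In either case the poset is not bounding.

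This argument does not apply to Shelah's forcing for weakly compact cardinals.
\end{remark}

Our models of non-existence have $2^\kappa=\kappa^{++}$, and we have not decided what happens when $2^\kappa=\kappa^+$.

\begin{itemize}
\item[\textbf{Question}.] Let $\kappa$ be inaccessible with $2^\kappa=\kappa^+$. Must there be a $<\kappa$-closed, $\kappa^+$-cc, bounding forcing that adds a subset of $\kappa$?
\end{itemize}

Nor do we know whether the two hypotheses of Theorem B(1) can be weakened.

\begin{itemize}
\item[\textbf{Question}.] What is the consistency strength of a negative answer to Shelah's problem? Can the Souslin tree be replaced by the assumption that $\kappa$ is not weakly compact?
\end{itemize}

\end{document}
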